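\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{examp}[thm]{Example}

\def\M{\mathrm{M}}
\def\ch{\operatorname{char}}
\def\Sym{\mathrm{Sym}}

\title{\textbf{Algebraic sums of commutators in division rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $D$ be a division ring with center $F$. We prove that $D$ is algebraic over $F$ as soon as every sum of two additive commutators is algebraic over $F$. There is no hypothesis on the characteristic, on the cardinality of $F$, or on the degrees. This settles, in a stronger form, a conjecture made by Akbari, Arian-Nejad and Mehraabadi in 1998. A similar theorem holds for sums of values of any nonconstant polynomial. We also prove Herstein's conjectures on radical multiplicative commutators and radical normal subgroups when $1$ is not a sum of two additive commutators, and when $D$ has a nontrivial valuation.
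\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification.}\ \ 16K40, 16R50, 16W10.

\section{Introduction}

In what follows, $D$ is a division ring with center $F$ and multiplicative group $D^\times$. We write $[a,b]:=ab-ba$ and call it a commutator. The additive subgroup generated by all commutators is an $F$-subspace, denoted by $[D,D]$. An element is \emph{radical} over $F$ if some positive power of it lies in $F$. A subset is called algebraic, or radical, if all its elements are. Our purpose is to recover the algebraicity of $D$ from that of its commutators.

Questions of this kind begin with two classical theorems. In 1945, Jacobson \cite{J} proved that $[D:F]<\infty$ if $D$ is algebraic of bounded degree over $F$. In 1951, Kaplansky \cite{K51} proved that $D$ is commutative if it is radical over $F$. In 1975, Herstein, Procesi and Schacher \cite{HPS} imposed such conditions only on commutators, or on the values of a polynomial. In 1995, Mahdavi-Hezavehi, Akbari, Mehraabadi and Hajie-Abolhassan \cite{MAMH} showed that $D$ is algebraic if the derived group of $D^\times$ is algebraic. Hazrat \cite{Haz} extended this to the lower central series. The additive analogue was obtained in 1998, but only in characteristic zero.

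\begin{thm}\label{thm:AAM} {\rm (Akbari, Arian-Nejad and Mehraabadi \cite{AAM})}
Suppose that $\ch D=0$.
\begin{enumerate}[{\rm (i)}]
\item If $[D,D]$ is algebraic over $F$, then so is $D$.
\item If $D$ is algebraic over $F$, then $\dim_F D/[D,D]\le 1$.
\end{enumerate}
\end{thm}

The same authors conjectured that (i) holds in every characteristic. The later results known to us on algebraic commutators and algebraic normal subgroups assume either that the degrees are bounded (Chebotar, Fong and Lee \cite{CFL}; Aaghabali, Akbari and Bien \cite{AAB}; Bien, Hai and Trang \cite{BHT}) or that the center is uncountable (see \cite{HTB}). In 2026, counterexamples to the Kurosh problem for division rings were announced \cite{O,Kh}. They have countable centers and unbounded degrees, so one cannot expect to reduce the remaining case to finite dimension.

We prove the conjecture, and we show that two commutators are enough.\vskip6pt

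\noindent {\bf Theorem A.} (Theorem \ref{thm:A}) {\it For a noncommutative division ring $D$ with center $F$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $D$ is algebraic over $F$;
\item $[D,D]$ is algebraic over $F$;
\item $[a,x]+[b,y]$ is algebraic over $F$ for all $a,b,x,y\in D$;
\item some noncentral Lie ideal of $D$ is algebraic over $F$.
\end{enumerate}}

The main step extends Theorem \ref{thm:AAM} (ii) to all characteristics, assuming only that single commutators are algebraic (Theorem \ref{thm:codim}). The polynomial $[X,Y]$ can then be replaced by any other.\vskip6pt

\noindent {\bf Theorem B.} (Theorem \ref{thm:B}) {\it Let $f$ be a polynomial of degree $n\ge1$ over $F$ in noncommuting variables. If every signed sum of $3n2^n$ values of $f$ on $D$ is algebraic over $F$, then $D$ is algebraic over $F$. If $f$ is multilinear, sums of $3n$ values suffice.}\vskip6pt

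The space $D/[D,D]$ also gives information about multiplicative commutators. In 1978, Herstein \cite{H78} conjectured that $D$ is commutative if every $xyx^{-1}y^{-1}$ is radical over $F$. He further conjectured that a subnormal subgroup of $D^\times$ is central if it is radical over $F$, and in 1980 he reduced this to normal subgroups \cite{H80}. Both conjectures are known when $F$ is uncountable \cite{H78,H80} and when $D$ is weakly locally finite \cite{DBH}. For bounded exponents, see \cite{B}. We add two further cases.\vskip6pt

\noindent {\bf Theorem C.} (Theorem \ref{thm:C}) {\it Let $N$ be a normal subgroup of $D^\times$ such that $xax^{-1}a^{-1}$ is radical over $F$ for all $a\in N$ and $x\in D^\times$. Then $N\subseteq F$ if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $1$ is not a sum of two commutators in $D$;
\item $D$ has a nontrivial valuation.
\end{enumerate}}

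We do not settle Herstein's conjectures in general. Nor do we decide whether two commutators can be replaced by one in Theorem A.

\section{The space $D/[D,D]$}

For elements $a,b$ of a ring $R$, we write $a\equiv b$ if $a-b\in[R,R]$. Conjugate elements are congruent, since $gag^{-1}-a=[g,ag^{-1}]$.

Let $E$ be a finite field extension of $F$, and put $D_E:=D\otimes_FE$. This is a simple ring with center $E$ (see \cite[(15.1)]{Lam}). It is artinian because it is finite-dimensional over $D$. Clearly $[D_E,D_E]=[D,D]\otimes_FE$, and so
\begin{equation}\label{eq:base}
D_E/[D_E,D_E]\cong\big(D/[D,D]\big)\otimes_FE.
\end{equation}

The first lemma is the usual computation of the Hattori--Stallings trace for a simple artinian ring.

\begin{lem}\label{lem:matrix}
Let $R=\M_r(C)$, where $C$ is a division ring. Every nilpotent element of $R$ is congruent to $0$, and every idempotent is congruent to an integer multiple of $e_{11}$.
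\end{lem}

\begin{proof}
A nilpotent matrix is conjugate to a strictly upper triangular one, and $ce_{ij}=[e_{ii},ce_{ij}]$ for $c\in C$ and $i\ne j$. An idempotent is conjugate to $e_{11}+\cdots+e_{ss}$ for some $s\ge0$, and $e_{ii}-e_{11}=[e_{i1},e_{1i}]$.
\end{proof}

\begin{thm}\label{thm:line}
The images of the elements of $D$ that are algebraic over $F$ span a subspace of $D/[D,D]$ of dimension at most $1$.
\end{thm}

\begin{proof}
Let $a,b\in D$ be algebraic over $F$. Choose a finite extension $E$ of $F$, not necessarily separable, over which their minimal polynomials split into linear factors. Write $D_E=\M_r(C)$ with $C$ a division ring. The Jordan decomposition in the commutative algebra $E[a]$ gives
$$
a=\sum_i\lambda_ie_i+\nu,
$$
where $\lambda_i\in E$, the $e_i$ are idempotents and $\nu$ is nilpotent. By Lemma \ref{lem:matrix}, $a\equiv\alpha e_{11}$ for some $\alpha\in E$. Likewise, $b\equiv\beta e_{11}$ for some $\beta\in E$. Thus the images of $a$ and $b$ in $D_E/[D_E,D_E]$ are linearly dependent over $E$. By Eq.\eqref{eq:base}, their images in $D/[D,D]$ are linearly dependent over $F$.
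\end{proof}

We shall linearize by finite differences, which works over every field (for this standard device see, for example, \cite[Section 2]{LL}). For the $n$th power it reads
\begin{equation}\label{eq:polar}
\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{n-|I|}\Big(\sum_{i\in I}c_i\Big)^n=\sum_{\sigma\in\Sym(n)}c_{\sigma(1)}\cdots c_{\sigma(n)}.
\end{equation}
We also need Kaplansky's theorem \cite{K48}: a division ring satisfying a nonzero polynomial identity over its center is finite-dimensional over its center.

\begin{thm}\label{thm:codim}
If $[x,y]$ is algebraic over $F$ for all $x,y\in D$, then $\dim_FD/[D,D]\le1$.
\end{thm}

\begin{proof}
Let $W$ be the $F$-span of all algebraic elements of $D$. By hypothesis, $[D,D]\subseteq W$. In view of Theorem \ref{thm:line}, it suffices to show that $W=D$.

Choose $n\in\{2,3\}$ with $n\ne0$ in $F$. Let $x,y_1,\ldots,y_n\in D$ and $c_i:=[x,y_i]$. Every sum of the $c_i$'s is a single commutator, so its $n$th power is algebraic. Hence the right side of Eq.\eqref{eq:polar} lies in $W$. Put
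$$
s:=\sum_{\sigma\in\Sym(n-1)}[x,y_{\sigma(1)}]\cdots[x,y_{\sigma(n-1)}].
$$
Rotating each product until $c_n$ comes last, we obtain
$$
\sum_{\sigma\in\Sym(n)}c_{\sigma(1)}\cdots c_{\sigma(n)}\equiv n\,s[x,y_n]\equiv n\,[s,x]y_n.
$$
Since $s$ does not involve $y_n$, it follows that
\begin{equation}\label{eq:ideal}
[s,x]D\subseteq W
\end{equation}
for all $x,y_1,\ldots,y_{n-1}\in D$.

Case 1: $[s,x]\ne0$ for some $x,y_1,\ldots,y_{n-1}$. Then $W=D$ by Eq.\eqref{eq:ideal}.

Case 2: $[s,x]=0$ for all $x,y_1,\ldots,y_{n-1}$. Then $D$ satisfies the identity
$$
\Big[\sum_{\sigma\in\Sym(n-1)}[X,Y_{\sigma(1)}]\cdots[X,Y_{\sigma(n-1)}],\ X\Big].
$$
It is nonzero, since the monomial $X^2Y_1$ (if $n=2$) or $X^2Y_1XY_2$ (if $n=3$) has coefficient $-1$. Thus $[D:F]<\infty$, and again $W=D$.
\end{proof}

In characteristic zero, every algebraic element is congruent to a scalar, because $1\equiv re_{11}$ in the proof of Theorem \ref{thm:line}. The first example shows that this fails in positive characteristic. The second shows that the dimension in Theorem \ref{thm:codim} can be $0$.

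\begin{examp}
\begin{enumerate}[{\rm (i)}]
\item Let $D$ be the division ring of fractions of the first Weyl algebra over $\mathbb{Z}/p\mathbb{Z}$. Then $[D:F]=p^2$ and $1$ is a commutator. The reduced trace is nonzero, so $F+[D,D]=[D,D]\ne D$.
\item Take instead the Weyl algebra on countably many pairs $x_i,y_i$ with $[x_i,y_i]=1$. Its division ring of fractions $D$ is algebraic over $F$. Each $z\in D$ commutes with $x_i$ for large $i$, and then $z=[x_i,y_iz]$. Thus $D=[D,D]$.
\end{enumerate}
\end{examp}

\section{The sum $[a,x]+[b,y]$}

We denote by $F(a_1,\ldots,a_r)$ the division subring generated by $F$ and $a_1,\ldots,a_r$. The next lemma is familiar for algebra generators; we only have to allow for inverses.

\begin{lem}\label{lem:gen}
If $S=F(a_1,\ldots,a_r)$, then $[S,S]=[a_1,S]+\cdots+[a_r,S]$.
\end{lem}

\begin{proof}
Let $U$ denote the right side, and let $T:=\{t\in S\mid[t,S]\subseteq U\}$. Then $T$ is an additive subgroup containing $F$ and all the $a_i$. The identities
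$$
[st,y]=[s,ty]+[t,ys]\quad\text{and}\quad[t^{-1},y]=-[t,t^{-1}yt^{-1}]
$$
show that $T$ is a division subring. Hence $T=S$.
\end{proof}

\begin{pro}\label{pro:local}
Suppose that $S=F(a_1,\ldots,a_r)$ is noncommutative and that $[a_1,S]+\cdots+[a_r,S]$ is algebraic over $F$. Then $S$ is algebraic over $F$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:gen}, $[S,S]$ is algebraic over $F$. Let $Z$ be the center of $S$, and choose a nonzero commutator $c$ of $S$. For $z\in Z$, the element $zc$ is also a commutator, and it commutes with $c$. Therefore $z=(zc)c^{-1}$ is algebraic over $F$.

Let $x\in S$. Theorem \ref{thm:codim}, applied to $S$, gives $\dim_ZS/[S,S]\le1$. So there exist $\alpha,\beta\in Z$, not both zero, such that
$$
\alpha x+\beta x^2\in[S,S].
$$
This element is algebraic over $F$. Hence $x$ is algebraic over $Z$, and thus over $F$.
\end{proof}

We can now prove the conjecture of Akbari, Arian-Nejad and Mehraabadi.

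\begin{thm}\label{thm:A}
For a noncommutative division ring $D$ with center $F$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $D$ is algebraic over $F$;
\item $[D,D]$ is algebraic over $F$;
\item $[a,x]+[b,y]$ is algebraic over $F$ for all $a,b,x,y\in D$;
\item some noncentral Lie ideal of $D$ is algebraic over $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are trivial.

Assume (iii), and let $a\in D\setminus F$. Choose $b\in D$ with $ab\ne ba$. By Proposition \ref{pro:local}, $F(a,b)$ is algebraic over $F$. This proves (i).

Assume (iv). By Herstein's theorem \cite[Theorem 1.5]{H69}, a noncentral Lie ideal of a simple ring $R$ contains $[R,R]$, unless $R$ has characteristic $2$ and is $4$-dimensional over its center. So (ii) or (i) holds.
\end{proof}

By a \emph{signed sum} of $r$ values of a polynomial we mean an element $\pm v_1\pm\cdots\pm v_r$, where each $v_i$ is a value of that polynomial on $D$.

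\begin{thm}\label{thm:B}
Let $f(X_1,\ldots,X_m)$ be a polynomial of degree $n\ge1$ over $F$ in noncommuting variables. If every signed sum of $3n2^n$ values of $f$ on $D$ is algebraic over $F$, then $D$ is algebraic over $F$. If $f$ is multilinear, sums of $3n$ values suffice.
\end{thm}

\begin{proof}
We first reduce to the multilinear case. Choose a monomial $X_{i_1}\cdots X_{i_n}$ occurring in $f$. Let $\mathbf{Y}_s$ be the $m$-tuple with a new variable $Y_s$ in position $i_s$ and zeros elsewhere. Set
$$
g(Y_1,\ldots,Y_n):=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{n-|I|}f\Big(\sum_{s\in I}\mathbf{Y}_s\Big).
$$
Every monomial that omits some $Y_s$ cancels, so $g$ is multilinear. The coefficient of $Y_1\cdots Y_n$ in $g$ is that of $X_{i_1}\cdots X_{i_n}$ in $f$, so $g\ne0$. Each value of $g$ is a signed sum of $2^n$ values of $f$. We may therefore assume that $f$ is multilinear in $n$ variables and that all sums of $3n$ values of $f$ are algebraic.

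If $f$ is central-valued, then $[f,X_{n+1}]$ is a nonzero identity for $D$, and so $[D:F]<\infty$. Assume that $f$ is not central-valued. Its set of values is invariant under conjugation. By the Cartan--Brauer--Hua theorem \cite[(13.17)]{Lam}, this set generates $D$ as a division ring.

Let $x\in D\setminus F$. Then some value $u_0$ of $f$ does not commute with $x$. The elements
$$
u_1:=xu_0x^{-1}\quad\text{and}\quad u_2:=(1+x)u_0(1+x)^{-1}
$$
are also values of $f$. As in the proof of the Cartan--Brauer--Hua theorem, we have
$$
(u_2-u_1)x=u_0-u_2\ne0.
$$
Hence $x$ belongs to $S:=F(u_0,u_1,u_2)$, and $S$ is noncommutative. The identity
$$
[f(b_1,\ldots,b_n),y]=\sum_{i=1}^nf(b_1,\ldots,[b_i,y],\ldots,b_n)
$$
shows that every element of $[u_0,S]+[u_1,S]+[u_2,S]$ is a sum of $3n$ values of $f$. By Proposition \ref{pro:local}, $x$ is algebraic over $F$.
\end{proof}

\section{Preliminaries on radical elements}

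This section prepares for Theorem C. Its standing hypothesis is the following.\vskip6pt

\noindent $(\ast)$\ \ {\it $N$ is a normal subgroup of $D^\times$, and $(x,a):=xax^{-1}a^{-1}$ is radical over $F$ for all $a\in N$ and $x\in D^\times$.}\vskip6pt

Note that $(x,a)\in N$. We use the Skolem--Noether theorem in the following form \cite[Theorem 4.3.1]{H68}: if $R$ is a simple artinian ring with center $E$, then every $E$-automorphism of a finite field extension of $E$ inside $R$ extends to an inner automorphism of $R$.

The first lemma is a variant of Herstein's finite-dimensional result \cite[Theorem 2]{H78}.

\begin{lem}\label{lem:fd}
Let $A\supseteq F$ be a division subring of $D$ that is finite-dimensional over its center $Z$. Then $N\cap A\subseteq Z$.
\end{lem}

\begin{proof}
Suppose that $a\in N\cap A$ and $y\in A$ do not commute. Let $[A:Z]=r^2$, and fix a $Z$-basis of $A$ containing $1$. Let $k\subseteq Z$ be the field generated by the structure constants and by the coordinates of $a$ and $y$. The $k$-span $A_0$ of the basis is a central division algebra of degree $r>1$ over $k$. By Wedderburn's theorem, $k$ is infinite.

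For $\lambda\in k$, put $w_\lambda:=(1+\lambda y,a)\in A_0$. Some positive power of $w_\lambda$ lies in $F\cap A_0\subseteq k$, and $w_\lambda$ has reduced norm $1$. So $w_\lambda$ is a root of unity, of degree at most $r$ over $k$. Since $k$ is finite over a purely transcendental extension of its prime field, an algebraic closure of $k$ contains only finitely many such roots of unity. Thus the reduced characteristic polynomial of $w_\lambda$ takes finitely many values.

Its coefficients are rational functions of $\lambda$, defined on all of $k$, and hence they are constant. Taking $\lambda=0$, we see that the polynomial is $(T-1)^r$. Therefore $w_1=1$, that is, $ay=ya$, a contradiction.
\end{proof}

\begin{lem}\label{lem:normalize}
Let $a\in N$ be algebraic over $F$, and let $y\in D^\times$. If $yay^{-1}\in F(a)$, then $yay^{-1}=a$.
\end{lem}

\begin{proof}
Conjugation by $y$ induces an $F$-automorphism of $F(a)$, of finite order $r$, say. The field $F(y^r)$ commutes with $a$ and $y$. The elements $a^iy^j$, where $0\le i<[F(a):F]$ and $0\le j<r$, span a finite-dimensional algebra over this field. It is a division subring of $D$, so Lemma \ref{lem:fd} applies.
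\end{proof}

\begin{pro}\label{pro:radical}
Let $u\in N\setminus F$ be radical over $F$, and let $n$ be its order modulo $F^\times$. Then $n\ne0$ in $F$, and $u\in[D,D]$.
\end{pro}

\begin{proof}
Suppose that $\ch D=p>0$ and $p\mid n$. We follow the proof of the Noether--Jacobson theorem. Let $a:=u^{n/p}$, and let $\sigma$ be conjugation by $a$. Then $\sigma\ne1$ and $(\sigma-1)^p=0$. So there is $b\in D$ such that $c:=\sigma(b)-b$ is nonzero and fixed by $\sigma$. For $y:=bc^{-1}$ we have $aya^{-1}=y+1$. Thus $y^p-y$ commutes with $a$ and $y$, and the elements $a^iy^j$, $0\le i,j<p$, span a finite-dimensional division algebra over $F(y^p-y)$. This contradicts Lemma \ref{lem:fd}. Hence $n\ne0$ in $F$.

Embed $F(u)$ in an algebraic closure of $F$, and let $\theta$ be the image of $u$. Let $\omega$ be a primitive $n$th root of unity, and put $E:=F(\omega)$. Let $t\ge1$ be minimal with $\theta^t\in E$. By Kummer theory, $t\mid n$ and $[E(\theta):E]=t$.

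Since $E/F$ is abelian, $F(u^t)\cong F(\theta^t)$ is Galois over $F$. By the Skolem--Noether theorem and Lemma \ref{lem:normalize}, its Galois group is trivial. So $u^t\in F$, and $t=n$. It follows that $T^n-u^n$ is irreducible over $E$.

Therefore $E[u]$ is a subfield of $D_E$, and $u\mapsto\omega u$ defines an $E$-automorphism of it. This automorphism is induced by an inner automorphism of $D_E$, so $\omega u\equiv u$ in $D_E$. As $\omega\ne1$, we get $u\in[D_E,D_E]$. By Eq.\eqref{eq:base}, $u\in[D,D]$.
\end{proof}

\section{The commutator $xax^{-1}a^{-1}$}

We say that $D$ has a \emph{nontrivial valuation} if it has a subring $V\ne D$, invariant under all inner automorphisms, such that $x\in V$ or $x^{-1}\in V$ for each $x\in D^\times$. The value group need not be abelian.

\begin{thm}\label{thm:C}
Assume $(\ast)$. Then $N\subseteq F$ if one of the following holds:
\begin{enumerate}[{\rm (i)}]
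\item $1$ is not a sum of two commutators in $D$;
\item $D$ has a nontrivial valuation.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that there is $a\in N\setminus F$.

(i)\ By the Cartan--Brauer--Hua theorem, some conjugate $a_1$ of $a$ does not commute with $a$. Write $a_1=yay^{-1}$ and $S:=F(a,y)$. The pair $(S,N\cap S)$ satisfies $(\ast)$ relative to the center of $S$. By Lemma \ref{lem:gen}, $1\notin[S,S]$. Replacing $D$ by $S$, we may assume that
\begin{equation}\label{eq:trace}
F\cap[D,D]=0.
\end{equation}

We use the exchange of roots that occurs in Wedderburn's factorization of polynomials. Set
$$
d:=a_1-a,\qquad a_2:=dad^{-1},\qquad a_3:=da_1d^{-1}.
$$
Then $a_3-a_2=d=a_1-a$. By $(\ast)$, the elements $u_i:=a_ia^{-1}\in N$ are radical over $F$, and they satisfy
\begin{equation}\label{eq:three}
u_1+u_2-u_3=1.
\end{equation}
By Proposition \ref{pro:radical}, each noncentral $u_i$ lies in $[D,D]$. Moreover $u_1\notin F$, since $a_1$ does not commute with $a$. So Eq.\eqref{eq:trace} and Eq.\eqref{eq:three} show that exactly one of $u_2,u_3$ is central.

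Case 1: $u_2\in F$. Then $u_2-1=u_3-u_1\in F\cap[D,D]=0$. Thus $d$ commutes with $a$, and so does $a_1$, a contradiction.

Case 2: $u_3\in F$. Then $u_3+1=u_1+u_2\in F\cap[D,D]=0$. Thus $a_3=-a$ and $a_2=-a_1$, whence
$$
du_1d^{-1}=a_3a_2^{-1}=aa_1^{-1}=u_1^{-1}.
$$
Lemma \ref{lem:normalize} gives $u_1=u_1^{-1}$. So $u_1=\pm1$, again a contradiction.

(ii)\ Here we adapt Minkowski's argument for congruence subgroups. Let $M\ne0$ be the maximal ideal of $V$. Put $J:=pM$ if $\ch D=0$ and $\ch V/M=p>0$, and put $J:=M$ otherwise. Then $J$ is a nonzero ideal of $V$, and $1+J$ is a normal subgroup of $D^\times$. By the choice of $J$,
\begin{equation}\label{eq:prime}
q\notin J\quad\text{for every prime number }q\ne\ch D.
\end{equation}

We claim that every radical element $u\in N\cap(1+J)$ is central. Otherwise, after replacing $u$ by a power, we may assume that $u$ has prime order $q$ modulo $F^\times$. By Proposition \ref{pro:radical}, $q\ne\ch D$. Choose $b\in D$ with $x:=ubu^{-1}-b\ne0$. Then $\sum_{i=0}^{q-1}u^ixu^{-i}=0$, and so
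$$
\sum_{i=0}^{q-1}u^i\,(xu^{-i}x^{-1})=0.
$$
Each summand lies in $1+J$. Hence $q\in J$, contrary to Eq.\eqref{eq:prime}. This proves the claim.

Let $y\in1+J$. By the claim, $(y,a)\in F$, so $aya^{-1}=\gamma y$ for some $\gamma\in F^\times$. Thus every element of $1+J$ is an eigenvector of the $F$-linear map $z\mapsto aza^{-1}$.

Suppose that $\gamma\ne1$. The elements $1,y,y^2$ have eigenvalues $1,\gamma,\gamma^2$, and $\gamma$ differs from the other two. Since $1-y+y^2\in1+J$ is an eigenvector too, we must have $1+y^2=0$. Then $2\in J$. By Eq.\eqref{eq:prime}, $\ch D=2$, and so $y=1$, which is impossible as $\gamma\ne1$.

Hence $a$ centralizes $J$. For $0\ne m\in J$ and $v\in V$ we have $v=(vm)m^{-1}$. So $a$ centralizes $V$, and therefore $D$, a contradiction.
\end{proof}

Taking $N=D^\times$ in Theorem \ref{thm:C} gives Herstein's first conjecture for such $D$, and taking $N$ radical gives the second. We close with some classes of division rings to which the theorem applies.

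\begin{examp}
\begin{enumerate}[{\rm (i)}]
\item Every division subring of an ultraproduct of finite-dimensional central division algebras whose degrees are nonzero in their centers. The reduced traces show that $1$ is not a sum of two commutators. In characteristic zero, this class contains all weakly locally finite division rings, as well as the ring constructed in \cite{O}.
\item Every division subring of a Mal'cev--Neumann ring $k((G))$, where $k$ is a field and $G$ is an ordered group. The coefficient of the identity of $G$ vanishes on commutators.
\item The division ring of fractions of an Ore extension $C[t;\sigma,\delta]$, where $C$ is any division ring and $\sigma$ is an automorphism. The degree in $t$ gives a nontrivial valuation.
\end{enumerate}
\end{examp}

\end{document}
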